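\documentclass[11pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ol#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\Fr{Fra\"{\i}ss\'e\ }
\def\Kat{Kat\v etov\ }
\def\C{\mathscr{C}}
\def\one{\mathbf{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Self{Self}

\title{An exact criterion for extending endomorphism monoids\\ to some ultrahomogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For \Fr classes with the strict amalgamation property we characterize the existence of a \Kat functor for homomorphisms by a condition on one-point extensions. If the class has coproducts or a transitive limit, the same condition decides whether every substructure of the limit has a copy whose endomorphisms extend to the limit compatibly with composition. This turns sufficient conditions of Dolinka--Ma\v sulovi\'c and Kubi\'s--Ma\v sulovi\'c into a necessary and sufficient one. For free amalgamation classes in a finite relational signature the condition is equivalent to homomorphism-homogeneity. In general it is stronger: we construct a homomorphism-homogeneous \Fr limit in a finite relational signature, with strict amalgamation, which has a substructure admitting all self-maps as endomorphisms, but whose own endomorphism monoid omits a five-element semigroup.

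\medskip

\noindent{\it Keywords:} endomorphism monoid; \Fr limit; \Kat functor; pushout

\medskip

\noindent 2020 {\it Mathematics subject classification:} Primary 20M20; Secondary 03C15, 08A35, 18A30
\end{abstract}

\section*{Introduction}

Let $\C$ be a \Fr class with limit $F$, and let $\ol\C$ consist of the countable structures whose finitely generated substructures lie in $\C$. Every $A\in\ol\C$ embeds into $F$, and one would like the monoid $\End(F)$ to reflect this. Call an embedding $A\subseteq F$ \emph{regular} if there is a monoid homomorphism $\varphi\mapsto\wh\varphi$ from $\End(A)$ to $\End(F)$ such that $\wh\varphi$ always extends $\varphi$. Such a homomorphism is injective. If $\End(A)$ contains $\Self(\aleph_0)$, the monoid of all self-maps of $\omega$, it follows that every countable semigroup embeds into $\End(F)$. The latter conclusion was obtained for the random graph in \cite{BDD} and for the generic poset in \cite{D-poset}.

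Dolinka and Ma\v sulovi\'c \cite[Theorem 2.1]{DM} proved that every $A\in\ol\C$ has a regular embedding into $F$ under three hypotheses:
\begin{itemize}
\item[(i)] amalgams in $\C$ have pushouts (the \emph{strict AP});
\item[(ii)] one-point extensions have pushouts along surjective homomorphisms (the \emph{strict 1PHEP});
\item[(iii)] a one-point extension of $B$ has no nontrivial automorphism fixing $B$ pointwise.
\end{itemize}
Kubi\'s and Ma\v sulovi\'c \cite{KM} removed (iii). They introduced \emph{\Kat functors}, showed that these yield regular embeddings, and constructed one whenever one-point extensions have pushouts along all homomorphisms \cite[Section 2.2]{KM}. To our knowledge this is the strongest general sufficient condition known for endomorphisms.

More is known for automorphisms. There, free amalgamation suffices \cite{BM}, and so does a stationary independence relation \cite{Mu}; further positive results are in \cite{KSW}. Kubi\'s and Shelah \cite{KS} found limits $F$ for which some $\Aut(A)$ does not embed into $\Aut(F)$, and \cite{Gr,KSW,SW} separate various forms of universality. The positive results on automorphisms do not carry over to endomorphisms. For example, the triangle-free Henson graph has free amalgamation, yet all its endomorphisms are injective (see \cite[Example 2.3]{D-Berg}).

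The missing ingredient in that example is \emph{homomorphism-homogeneity} \cite{CN}: every homomorphism from a finitely generated substructure of $F$ into $F$ should extend to an endomorphism. Condition (ii) implies this property, and it is natural to ask whether the property can take the place of (ii). We answer this question and determine exactly what is needed.

The right condition, which we call the \emph{coherent 1PHEP}, says that a one-point extension of $B$ can be carried to all homomorphic images of $B$ simultaneously, in a way that respects the maps between these images. No universal property is required. Our results are as follows.
\begin{itemize}
\item Under (i), the coherent 1PHEP is equivalent to the existence of a \Kat functor. If $\C$ has coproducts or $F$ is transitive, it is also equivalent to the existence of regular embeddings for all $A\in\ol\C$ (Theorem \ref{main}).
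\item For free amalgamation classes in a finite relational signature, all of this is equivalent to homomorphism-homogeneity (Theorem \ref{free}). This covers classes to which neither \cite{DM} nor the pushout theorem of \cite{KM} applies.
\item In general, (ii) cannot be weakened to homomorphism-homogeneity. This remains so for finite relational signatures, and even if one asks only for an abstract semigroup embedding of $\End(A)$ into $\End(F)$ (Theorem \ref{counter}).
\item In a finite relational signature, (i) and homomorphism-homogeneity leave only finite obstructions to abstract embeddings: if $\End(F)$ embeds all finite semigroups, it embeds $\Self(\aleph_0)$ (Theorem \ref{abstract}).
\end{itemize}
Hypothesis (i) cannot be deleted (Example \ref{noAP}), and we do not have a criterion for classes that lack it.

Section 1 collects the tools, Section 2 contains the criterion, and Section 3 the remaining three theorems.

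\section{Preliminaries: free sums, quotients, coherent systems}

Signatures are countable, structures are nonempty, and maps are composed from right to left. We regard $\ol\C$ as a category with all homomorphisms as morphisms. A structure $C$ is a \emph{one-point extension} of $B$ if $C=\langle B\cup\{x\}\rangle$ for some $x\in C\setminus B$. We use the standard fact \cite[Section 6.1]{H} that a structure in $\ol\C$ is isomorphic to $F$ if and only if it \emph{realizes} all one-point extensions, that is, each one-point extension $C\in\C$ of a finitely generated substructure $B$ embeds into it over $B$.

Following \cite{DM}, we say that $\C$ has the \emph{strict AP} if any two embeddings $B\to C_1$ and $B\to C_2$ in $\C$ have a pushout in $\ol\C$ which lies in $\C$, the two maps into it being embeddings. If the same holds with no base $B$ at all, we say that $\C$ \emph{has coproducts}. Finite graphs, posets and semilattices have both properties. Finite rational metric spaces have only the first, but their limit is \emph{transitive}, meaning that $\Aut(F)$ has a single orbit on $F$.

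The next lemma is a version of \cite[Lemma 1.4]{DM}. We recall the proof because we also need part (c).

\begin{lemma}\label{sum}
Let $\C$ have the strict AP, let $A\in\ol\C$, and let $I$ be countable. For $i\in I$, let $B_i\subseteq C_i$ be members of $\C$ and let $e_i:B_i\to A$ be an embedding. Then there are an extension $W\in\ol\C$ of $A$, called the \emph{free sum} of these data, and embeddings $g_i:C_i\to W$ extending $e_i$, with the following properties.
\begin{itemize}
\item[(a)] If $D\in\ol\C$ and homomorphisms $\varphi:A\to D$ and $\psi_i:C_i\to D$ satisfy $\psi_i|_{B_i}=\varphi e_i$, then there is a unique homomorphism $\delta:W\to D$ extending $\varphi$ with $\delta g_i=\psi_i$ for all $i$.
\item[(b)] $W$ is generated by $A$ and the sets $g_i(C_i)$.
\item[(c)] Let $A'$ be a substructure of $A$, and let $I'\subseteq I$ be such that $e_i(B_i)\subseteq A'$ for $i\in I'$. Then the canonical map from the free sum $W'$ of these smaller data to $W$ is an embedding.
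\end{itemize}
If $A\in\C$ and $I$ is finite, then $W\in\C$.
\end{lemma}

\begin{proof}
Suppose first that $A\in\C$ and $I$ is finite. Attaching the $C_i$ one at a time by the strict AP gives $W\in\C$ satisfying (a). By (a), the identity of $W$ factors through the substructure generated by $A$ and the $g_i(C_i)$, whence (b). If $A'\in\C$, then $W$ can be obtained from $W'$ by taking the pushout with $A$ over $A'$ and then attaching the remaining $C_i$. Each of these steps is an embedding, so (c) holds for such $A'$.

In general, the free sums of the parts of the data with finitely generated root and finite index set therefore form a countable directed system of embeddings. Its union $W$ satisfies (a) and (b). Part (c) follows since $W'$ is the union of a subsystem.
\end{proof}

A \emph{\Kat functor} for $\C$ is a functor $K:\ol\C\to\ol\C$ which preserves embeddings, together with embeddings $A\subseteq K(A)$, such that $K(\varphi)$ extends $\varphi$ for every homomorphism $\varphi$, and every one-point extension in $\C$ of any $B\in\C$ embeds into $K(B)$ over $B$. By \cite[Theorem 2.2]{KM} this agrees with the notion introduced there, for the category of all homomorphisms.

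The class $\C$ has the \emph{one-point homomorphism extension property} (1PHEP) if, whenever $C\in\C$ is a one-point extension of $B\in\C$, every surjective homomorphism $f:B\to B'$ with $B'\in\C$ extends to a surjective homomorphism $C\to C'$ for some $C'\in\C$ containing $B'$. By \cite[Proposition 3.8]{D-Berg}, this holds if and only if $F$ is homomorphism-homogeneous. The \emph{strict 1PHEP} requires in addition that $C'$ can be taken to be the pushout in $\ol\C$ of $f$ and the inclusion $B\subseteq C$.

To define our intermediate property, fix $B\in\C$. Call two surjective homomorphisms from $B$ onto members of $\C$ equivalent if they differ by an isomorphism of their codomains. Let $Q(B)$ contain one map $q:B\to B_q$ from each class, with the identity $\one$ representing its own class. The set $Q(B)$ is countable, since $B$ is finitely generated and $\C$ has countably many isomorphism types. Put $q\leq r$ if $r=t_{qr}q$ for some homomorphism $t_{qr}:B_q\to B_r$, which is then unique. This is a partial order with least element $\one$, and $t_{qr}t_{pq}=t_{pr}$ for $p\leq q\leq r$. Every homomorphism $u:B\to A$ with $A\in\ol\C$ factors uniquely as
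\begin{equation}\label{factor}
u=e_uq_u,\qquad\text{where } q_u\in Q(B)\text{ and } e_u:B_{q_u}\to A\text{ is an embedding}.
\end{equation}

Let $C=\langle B\cup\{x\}\rangle\in\C$ be a one-point extension of $B$. A \emph{coherent system} for it is a family of extensions $C_q=\langle B_q\cup\{x_q\}\rangle\in\C$ of the structures $B_q$, $q\in Q(B)$, such that $(C_\one,x_\one)=(C,x)$ and, whenever $q\leq r$, there is a homomorphism $\tilde t_{qr}$ with $\tilde t_{qr}(x_q)=x_r$ making the square
$$
\xymatrix{C_q \ar@{->>}[r]^{\tilde t_{qr}} & C_r\\
B_q \ar@{->>}[r]_{t_{qr}} \ar@{^{(}->}[u] & B_r \ar@{^{(}->}[u]}
$$
commute. We allow $x_q\in B_q$. We say that $\C$ has the \emph{coherent 1PHEP} if every one-point extension in $\C$ has a coherent system. We have
$$
\text{strict 1PHEP}\ \Longrightarrow\ \text{coherent 1PHEP}\ \Longrightarrow\ \text{1PHEP}.
$$
For the first implication, let $C_q$ be the pushout of $C$ along $q$ and let $x_q$ be the image of $x$; the universal property supplies $\tilde t_{qr}$. For the second, use $\tilde t_{\one q}$. Section 3 shows that neither implication is reversible.

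\section{A general criterion for regular embeddings}

\begin{theorem}\label{main}
Let $\C$ be a \Fr class with the strict AP and with limit $F$. Consider the following conditions.
\begin{itemize}
\item[(a)] $\C$ has the coherent 1PHEP.
\item[(b)] $\C$ has a \Kat functor.
\item[(c)] Every $A\in\ol\C$ has a regular embedding into $F$.
\end{itemize}
Then (a) and (b) are equivalent and imply (c). In particular, under (a) the monoid $\End(A)$ embeds into $\End(F)$ for every $A\in\ol\C$.

If $\C$ has coproducts or $F$ is transitive, then all three conditions are equivalent. If moreover the signature is finite and $\C$ consists of finite structures, it suffices to assume (c) for finite $A$.
\end{theorem}

The construction below modifies that of $A^\star$ in \cite{DM}: a new point is attached for every homomorphism into $A$, and not once for each type of extension. The use of several labelled copies of one extension appears already in the treatment of tournaments in \cite{KM}, and systematically in \cite{KSW}.

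\begin{proof}
(a)$\Rightarrow$(b). Let $(B^j,C^j)$, $j\in J$, represent the countably many isomorphism types of one-point extensions in $\C$, and fix a coherent system $(C^j_q,x^j_q)_{q\in Q(B^j)}$ for each. For $A\in\ol\C$ consider the countable set
$$
I(A)=\{(j,u):\ j\in J,\ u:B^j\to A\text{ is a homomorphism}\}.
$$
In the notation of \eqref{factor}, let $K(A)$ be the free sum obtained by attaching $C^j_{q_u}$ to $A$ along $e_u$, for every $(j,u)\in I(A)$. Write $g_{j,u}:C^j_{q_u}\to K(A)$ for the canonical embedding and put $x_{j,u}=g_{j,u}(x^j_{q_u})$. Then $K(A)$ is generated by $A$ and the elements $x_{j,u}$.

Let $\varphi:A\to A'$ be a homomorphism, let $(j,u)\in I(A)$, and put $v=\varphi u$. The maps $\varphi e_u$ and $e_v$ have the same image, so $t=e_v^{-1}\varphi e_u$ is a homomorphism, and $tq_u=q_v$. Thus $q_u\leq q_v$ and $t=t_{q_uq_v}$. By coherence we have a homomorphism
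$$
g_{j,v}\,\tilde t_{q_uq_v}:C^j_{q_u}\to K(A').
$$
It restricts to $e_vt=\varphi e_u$ on $B^j_{q_u}$ and sends $x^j_{q_u}$ to $x_{j,v}$. Lemma \ref{sum}(a) now provides a homomorphism $K(\varphi):K(A)\to K(A')$ such that
\begin{equation}\label{action}
K(\varphi)|_A=\varphi,\qquad K(\varphi)(x_{j,u})=x_{j,\varphi u}.
\end{equation}
These equations determine $K(\varphi)$ on a generating set, and they show that $K$ preserves identities and composition.

If $\varphi$ is an embedding, then $q_{\varphi u}=q_u$, $e_{\varphi u}=\varphi e_u$, and the map $u\mapsto\varphi u$ is injective. So $\varphi$ identifies the data defining $K(A)$ with a part of the data defining $K(A')$, and $K(\varphi)$ is an embedding by Lemma \ref{sum}(c). Finally, if $u:B^j\to B$ is an isomorphism, then $q_u=\one$, and $g_{j,u}$ is an embedding of $C^j$ into $K(B)$ extending $u$. Hence $K(B)$ realizes every one-point extension of $B$.

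(b)$\Rightarrow$(a). Given a one-point extension $C=\langle B\cup\{x\}\rangle$, we may assume that $C\subseteq K(B)$. Put $x_q=K(q)(x)$ and $C_q=\langle B_q\cup\{x_q\}\rangle\subseteq K(B_q)$. For $q\leq r$, the map $K(t_{qr})$ extends $t_{qr}$ and sends $x_q$ to $K(t_{qr}q)(x)=x_r$. This is a coherent system.

(b)$\Rightarrow$(c). This is the argument of \cite{KM}. As $K$ preserves embeddings, $K(A)$ realizes every one-point extension of every finitely generated substructure of $A$. Hence the union of the chain $A\subseteq K(A)\subseteq K^2(A)\subseteq\cdots$ is isomorphic to $F$. For $\varphi\in\End(A)$ put $\wh\varphi=\bigcup_nK^n(\varphi)$.

(c)$\Rightarrow$(a). Assume that $\C$ has coproducts or that $F$ is transitive, and let $C=\langle B\cup\{x\}\rangle$ be a one-point extension. We encode the poset $Q(B)$ in the endomorphism monoid of a single structure $A$, equipped with embeddings $i_q:B_q\to A$.

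If $\C$ has coproducts, let $A$ be the coproduct of all the $B_q$, constructed as the union of a chain of finite coproducts. If $F$ is transitive, choose $b\in B$ and put $Z=\langle b\rangle$. Each $q$ restricts to an embedding on $Z$: after placing $B$ and $B_q$ in $F$, it agrees there with any automorphism sending $b$ to $q(b)$. In this case let $A$ be the free sum of all the $B_q$ over $Z$, so that $i_qq|_Z=\one_Z$ for every $q$.

For $r\in Q(B)$ define $s_r\in\End(A)$ by
$$
s_ri_p=\begin{cases} i_rt_{pr} & \text{if }p\leq r,\\ i_p & \text{otherwise.}\end{cases}
$$
In the transitive case these prescriptions are compatible, since $i_rt_{pr}p|_Z=i_rr|_Z=\one_Z$. We have $s_\one=\one_A$, and we claim that
\begin{equation}\label{band}
s_rs_q=s_r\quad\text{whenever }q\leq r.
\end{equation}
Indeed, for $p\leq q$ we get $s_rs_qi_p=i_rt_{qr}t_{pq}=i_rt_{pr}=s_ri_p$, while for all other $p$ we have $s_qi_p=i_p$.

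Embed $A$ regularly into $F$ and identify each $B_q$ with its image under $i_q$. Since $F$ realizes all one-point extensions, we may assume that $B_\one\subseteq C\subseteq F$. Put $x_q=\wh{s_q}(x)$ and $C_q=\langle B_q\cup\{x_q\}\rangle$. If $q\leq r$, then $\wh{s_r}$ extends $t_{qr}$, and \eqref{band} gives $\wh{s_r}(x_q)=x_r$. So we have a coherent system.

If the signature and the members of $\C$ are finite, then $Q(B)$ is finite, and so is the structure $A$ just used. This proves the last assertion.
\end{proof}

The additional assumption in (c)$\Rightarrow$(a) is needed only to put $B$ and its images into one structure; it holds for each of the classes to which the theorem of \cite{DM} is applied there. Next we show that, under (a), universality can fail only for reasons of cardinality.

\begin{corollary}\label{dich}
If $\C$ has the strict AP and the coherent 1PHEP, then either $\End(F)$ is countable or it contains $\Self(\aleph_0)$ as a submonoid.
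\end{corollary}

\begin{proof}
Suppose that $\End(F)$ is uncountable, and fix a finitely generated $B\subseteq F$. There are endomorphisms $\varphi,\psi$ which agree on $B$ but differ at some $x\in F$. Let $A$ be the free sum over $B$ of $\aleph_0$ copies of $\langle B\cup\{x\}\rangle$, and let $x_n$ be the $n$th copy of $x$. Mapping one copy by $\varphi$ and all the others by $\psi$ shows that the $x_n$ are distinct. By Lemma \ref{sum}, each $f\in\Self(\aleph_0)$ induces a unique endomorphism of $A$ which fixes $B$ pointwise and sends $x_n$ to $x_{f(n)}$. Thus $\Self(\aleph_0)$ is a submonoid of $\End(A)$, and Theorem \ref{main} applies.
\end{proof}

\begin{example}\label{noAP}
The strict AP cannot be omitted, even in the presence of (ii) and (iii). Consider the finite structures with an idempotent unary operation $\pi$ and the relations
$$
L=\{x:\ \pi x\neq x\},\qquad N=\{(x,y)\in L^2:\ x\neq y\}.
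$$
They form a \Fr class, amalgams being formed on the union. One-point extensions have unique generators, so (iii) holds. The pushout of $B\subseteq C$ along a surjection $B\to B'$ is $B'\sqcup(C\setminus B)$ with the induced operation, so (ii) holds. An infinite set of fixed points of $\pi$ is a substructure admitting all self-maps as endomorphisms.

Nevertheless, $\End(F)$ does not even embed $\Self(2)$. Suppose it does, let $\gamma_0,\gamma_1$ be the images of the constant maps, and let $\sigma$ be the image of the transposition. Choose $y$ such that $a=\gamma_0y$ and $b=\gamma_1y$ are distinct. Then $\sigma$ swaps $a$ and $b$, so both or neither lie in $L$. As $\gamma_0$ identifies them, neither does. Choose $x\in L$ with $\pi x=a$. Then $\sigma x\in L$ and $\pi\sigma x=b$, so $N(x,\sigma x)$ holds. This contradicts $\gamma_0\sigma x=\gamma_0x$.
\end{example}

\section{Applications}

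\subsection{The case of free amalgamation}

A relational class has \emph{free amalgamation} if, whenever $C_1,C_2\in\C$ agree on their (possibly empty) intersection, the structure on $C_1\cup C_2$ whose relations are the unions of those of $C_1$ and $C_2$ lies in $\C$. Such a class has the strict AP and coproducts.

\begin{theorem}\label{free}
Let $\C$ be a \Fr class with free amalgamation in a finite relational signature. The following are equivalent for its limit $F$.
\begin{itemize}
\item[(a)] $F$ is homomorphism-homogeneous.
\item[(b)] $\C$ has a \Kat functor.
\item[(c)] Every $A\in\ol\C$ has a regular embedding into $F$.
\item[(d)] Every finite $A\in\ol\C$ has a regular embedding into $F$.
\end{itemize}
When they hold, $\Self(\aleph_0)$ is a submonoid of $\End(F)$.
\end{theorem}

The difficulty is that the structure induced on the new point itself may have to change under a homomorphism, and different homomorphisms might call for incompatible changes. We first show that one change serves for all of them.

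The \emph{sort} of a point is the isomorphism type of the one-element structure it induces. There are finitely many sorts. A \emph{task of sort} $\sigma$ is a triple $(E,y,h)$, where $E\in\C$ has at least two elements, $y\in E$ has sort $\sigma$, and $h$ is a surjective homomorphism from $E\setminus\{y\}$ onto some $D\in\C$. A \emph{$\tau$-solution} of the task is an extension $D\cup\{y'\}\in\C$ of $D$ by a point $y'\notin D$ of sort $\tau$, such that extending $h$ by $y\mapsto y'$ gives a homomorphism. Write $\sigma\rightsquigarrow\tau$ if every task of sort $\sigma$ has a $\tau$-solution.

\begin{lemma}\label{sorts}
If $\C$ is as in Theorem \ref{free} and has the 1PHEP, then for each sort $\sigma$ there is a sort $\tau$ with $\sigma\rightsquigarrow\tau$ and $\tau\rightsquigarrow\tau$.
\end{lemma}

\begin{proof}
We first show that $\sigma\rightsquigarrow\tau$ for some $\tau$. Otherwise, choose for each sort $\tau$ a task of sort $\sigma$ with no $\tau$-solution, and let $D_\tau$ be the target of its map. Take two copies of each of these finitely many tasks, and freely amalgamate all their structures over the distinguished point $y$. This gives $E\in\C$, and $E\setminus\{y\}$ is a disjoint union with no relations between its parts. The maps of the tasks therefore combine to a surjective homomorphism $h:E\setminus\{y\}\to D$, where $D\in\C$ is the disjoint union of two copies of each $D_\tau$.

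By the 1PHEP, $h$ extends to a homomorphism from $E$ to an extension of $D$ in $\C$. Let $y'$ be the image of $y$ and let $\tau$ be its sort. At least one of the two copies of $D_\tau$ does not contain $y'$. That copy together with $y'$ is a $\tau$-solution of the task chosen for $\tau$, a contradiction.

The relation $\rightsquigarrow$ is transitive, because a $\tau$-solution $D\cup\{y'\}$ gives the task $(D\cup\{y'\},y',\one_D)$ of sort $\tau$. In an infinite sequence $\sigma\rightsquigarrow\sigma_1\rightsquigarrow\sigma_2\rightsquigarrow\cdots$ some sort occurs twice, and this sort is the required $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By Theorem \ref{main}, each of (b), (c), (d) is equivalent to the coherent 1PHEP, which implies (a). Conversely, assume (a), so that $\C$ has the 1PHEP. Let $C=B\cup\{x\}$ be a one-point extension, let $\sigma$ be the sort of $x$, and choose $\tau$ by Lemma \ref{sorts}.

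By recursion on the finite poset $Q(B)$ we construct extensions $C'_q=B_q\cup\{x'_q\}$, with $x'_q\notin B_q$ of sort $\tau$, such that for $p<q$ the map $t_{pq}$ extends to a homomorphism $C'_p\to C'_q$ sending $x'_p$ to $x'_q$. Let $C'_\one$ be a $\tau$-solution of $(C,x,\one_B)$. For $q>\one$, take disjoint copies of the structures $C'_p$ with $p<q$, and freely amalgamate them by identifying all the points $x'_p$ to a single point $y$. This is possible because these points all have sort $\tau$. In the resulting structure $E$, the complement of $y$ is the disjoint union of the $B_p$. So the maps $t_{pq}$ combine to a surjective homomorphism $h:E\setminus\{y\}\to B_q$. Since $\tau\rightsquigarrow\tau$, the task $(E,y,h)$ has a $\tau$-solution, which we take as $C'_q$.

There is a homomorphism $C\to C'_\one$ fixing $B$ pointwise and sending $x$ to $x'_\one$. Replacing $(C'_\one,x'_\one)$ by $(C,x)$ therefore yields a coherent system.

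For the last assertion, apply (c) to the disjoint union of $\aleph_0$ copies of a one-element member of $\C$.
\end{proof}

\begin{example}\label{loops}
Let $\C$ be the class of finite undirected graphs, with loops allowed, in which every triangle has a vertex with a loop. It has free amalgamation. It also has the 1PHEP, as a new vertex can always be sent to a new looped vertex adjacent to everything. So Theorem \ref{free} applies.

The pushouts required in \cite{DM,KM} do not exist here. Let $B$ consist of two nonadjacent loopless vertices $a,b$, let $C$ add a loopless common neighbour $x$, and let $B'$ be obtained from $B$ by adding the edge $ab$. For each $v\in\{a,b,x\}$, both $C$ and $B'$ map compatibly to the triangle on $\{a,b,x\}$ with a loop at $v$ only. A pushout would map to all three of these triangles, so the images of $a,b,x$ in it would form a loopless triangle.
\end{example}

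\begin{remark}
Theorem \ref{free} fails for infinite signatures. Consider finite sets in which each point has a height $h(y)\leq\omega$ and each ordered pair has a weight $w(x,y)<\omega$, subject to the rule that $w(x,y)\geq h(y)$ whenever $w(x,y)>0$ and $h(y)<\omega$. Encode these by the relations $h(y)\geq\alpha$ for $\alpha\leq\omega$ and $w(x,y)>n$ for $n<\omega$. This class has free amalgamation. It has the 1PHEP, since a new point can be sent to a new point of height $\omega$ with large weights. Now let $B=\{y\}$ with $h(y)=w(y,y)=0$, and add a point $x$ with $w(x,y)=1$. Let $q_\alpha\in Q(B)$ raise the height of $y$ to $\alpha$. A coherent system would have $w(x_{q_n},y)\geq n$, and hence $w(x_{q_\omega},y)\geq n$, for every $n<\omega$. This is impossible.
\end{remark}

\subsection{A homomorphism-homogeneous limit which is not universal}

Let $T$ be the semigroup of self-maps of $\{1,2,3\}$ consisting of the three constant maps $\gamma_1,\gamma_2,\gamma_3$ and the two maps
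$$
\alpha=\begin{pmatrix}1&2&3\\1&1&3\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&2&3\\1&3&3\end{pmatrix}.
$$

\begin{theorem}\label{counter}
There is a \Fr class $\C$ in a finite relational signature, with the strict AP and coproducts, whose limit $F$ has the following properties.
\begin{itemize}
\item[(a)] $F$ is homomorphism-homogeneous.
\item[(b)] $F$ has an infinite substructure $A$ with $\End(A)\cong\Self(\aleph_0)$.
\item[(c)] The five-element semigroup $T$ does not embed into $\End(F)$.
\end{itemize}
\end{theorem}

Condition (iii) is automatic for relational classes. So the theorem shows that the word `strict' cannot be dropped from (ii), and that free amalgamation cannot be replaced by the strict AP in Theorem \ref{free}.

The idea is to attach a point $x$ to a triple $(a,b,c)$ in such a way that identifying $b$ with $a$ forces one colour on $x$, while identifying $b$ with $c$ forces the other. The signature has unary symbols $U_0,U_1$ (the colours), a binary symbol $N$, ternary symbols $P_0,P_1$, a $4$-ary symbol $R$ and a $6$-ary symbol $S$. With $t,t'$ ranging over triples, we write $R(x,t)$ and $S(t,t')$. Informally, $R(x,t)$ says that $x$ is attached to $t$, $S(t,t')$ permits a point to be attached to both $t$ and $t'$, and $P_i(t)$ permits a point of colour $i$ to be attached to $t$.

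If $a\neq c$ and $N(a,c)$ fails, we call the triple $(a,a,c)$ \emph{$0$-critical} and the triple $(a,c,c)$ \emph{$1$-critical}. Let $\C$ consist of the finite structures satisfying the following for all points $x,a,c$, all triples $t,t'$ and $i\in\{0,1\}$:
\begin{itemize}
\item[(C1)] $N(x,x)$ fails, and $U_0(x)$ and $U_1(x)$ do not both hold;
\item[(C2)] $P_0(a,a,c)$, $P_1(a,c,c)$ and $S(t,t)$ hold;
\item[(C3)] $R(x,t)\wedge R(x,t')\Rightarrow S(t,t')$, and $R(x,t)\wedge U_i(x)\Rightarrow P_i(t)$;
\item[(C4)] if $t$ is $i$-critical, then $P_{1-i}(t)$ fails, $R(x,t)\Rightarrow U_i(x)$, and $S(t,t')\Rightarrow P_i(t')$.
\end{itemize}
These axioms are universal, so $\ol\C$ is the class of their countable models. Call the instances of relations required by (C2) \emph{trivial}. Every map preserves them. Note that for an $i$-critical $t$, the instance $P_i(t)$ is trivial and $P_{1-i}(t)$ is not.

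\begin{lemma}\label{cAP}
$\C$ is a \Fr class with the strict AP and coproducts.
\end{lemma}

\begin{proof}
Let $C_1,C_2\in\C$ agree on $B=C_1\cap C_2$, which may be empty. Define $D$ on $C_1\cup C_2$ by taking the relations of $C_1$ and $C_2$, adding all trivial instances, and adding $S(t,t')$ whenever $R(x,t)$ and $R(x,t')$ hold for some $x$.

We check that $D$ induces the given structure on $C_1$; the case of $C_2$ is symmetric. Only an added $S(t,t')$ with $t,t'$ in $C_1$ needs attention. If its witness $x$ lies in $C_1$, then $S(t,t')$ already holds in $C_1$ by (C3). Otherwise both instances of $R$ come from $C_2$, so $t,t'$ lie in $B$ and $S(t,t')$ holds in $C_2$, hence in $B$.

Clearly $D$ satisfies (C1), (C2) and the first part of (C3). Each instance of $R$, and each nontrivial instance of $P_0$ or $P_1$, lies within $C_1$ or within $C_2$. This gives the second part of (C3) and the first two parts of (C4). Finally, let $t$ be $i$-critical and let $S(t,t')$ hold. If $t'=t$, or if this instance comes from $C_1$ or $C_2$, then $P_i(t')$ holds. Otherwise $R(x,t)$ and $R(x,t')$ hold for some $x$. The first gives $U_i(x)$, and then the second gives $P_i(t')$. Thus $D\in\C$.

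Given homomorphisms from $C_1$ and $C_2$ to a member of $\ol\C$ which agree on $B$, their union preserves the added instances, by (C2) and (C3) in the target. So $D$ is the pushout, or the coproduct if $B$ is empty.
\end{proof}

\begin{lemma}\label{cHAP}
$\C$ has the 1PHEP.
\end{lemma}

\begin{proof}
Let $C=B\cup\{x\}$ be a one-point extension in $\C$, and let $f:B\to B'$ be a surjective homomorphism with $B'\in\C$. Put $C'=B'\cup\{x'\}$ for a new point $x'$, and set $f(x)=x'$. Keep the structure of $B'$, and define the instances involving $x'$ as follows:
\begin{itemize}
\item all instances of $P_0$, $P_1$ and $S$ involving $x'$ hold;
\item $N(x',y)$ and $N(y,x')$ hold exactly when $y\in B'$;
\item the instances of $R$ involving $x'$ are the $f$-images of those in $C$ involving $x$;
\item $U_i(x')$ holds if and only if $U_i(x)$ holds, or $R(x',t)$ holds for some $i$-critical triple $t$ of $B'$.
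\end{itemize}
Then $f:C\to C'$ is a homomorphism, and (C2) holds in $C'$. By the choice of $N$, every critical triple of $C'$ lies in $B'$.

In (C3) the conclusions are automatic if they involve $x'$, and instances lying entirely in $B'$ are inherited from $B'$. So suppose that $R(x',t)$ and $R(x',t')$ hold with $t,t'$ in $B'$. Then $t=f(s)$ and $t'=f(s')$ for triples $s,s'$ of $B$ with $R(x,s)$ and $R(x,s')$. Hence $S(s,s')$ holds in $B$, and $S(t,t')$ holds in $B'$. Suppose also that $U_i(x')$ holds. If $U_i(x)$ holds, we get $P_i(s)$ and so $P_i(t)$. If not, then $R(x',t'')$ holds for some $i$-critical $t''$. We have just seen that this implies $S(t'',t)$, and (C4) in $B'$ gives $P_i(t)$. This proves (C3).

For (C4), let $t$ be $i$-critical, so that $t$ lies in $B'$. Then $P_{1-i}(t)$ fails. The two implications are inherited from $B'$ when $x'$ is not involved, and hold by definition when it is.

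Finally, suppose that both $U_0(x')$ and $U_1(x')$ hold. Since $x$ does not have both colours, $R(x',t)$ holds for some $i$ and some $i$-critical $t$. Then (C3) gives $P_{1-i}(t)$, contradicting (C4). So (C1) holds too, and $C'\in\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Part (a) follows from Lemma \ref{cHAP}. For (b), take a countably infinite set on which only the trivial instances hold.

For (c), suppose that $T$ is a subsemigroup of $\End(F)$. Choose $y\in F$ with $\gamma_1y\neq\gamma_3y$, and put $a=\gamma_1y$, $b=\gamma_2y$, $c=\gamma_3y$. Since $\theta\gamma_k=\gamma_{\theta(k)}$ for all $\theta\in T$, we have
$$
\alpha(a,b,c)=(a,a,c),\qquad\beta(a,b,c)=(a,c,c),\qquad\gamma_1(a,b,c)=(a,a,a).
$$
As $a\neq c$, the first equation gives $b\neq c$ and the second gives $b\neq a$. So $t=(a,b,c)$ is not critical. The third equation and (C1) show that $N(a,c)$ fails. Hence $(a,a,c)$ is $0$-critical and $(a,c,c)$ is $1$-critical.

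Adjoin to the substructure $\{a,b,c\}$ a new point $x$, with $R(x,t)$ as the only nontrivial instance involving $x$. The result lies in $\C$, because $t$ is not critical, $x$ has no colour, and $S(t,t)$ holds. So there is $x\in F$ with $R(x,t)$. Applying $\alpha$ and $\beta$ and using (C4), we obtain $U_0(\alpha x)$ and $U_1(\beta x)$. But then the point
$$
\gamma_1\alpha x=\gamma_1x=\gamma_1\beta x
$$
has both colours, contrary to (C1).
\end{proof}

\subsection{The case of abstract semigroup embeddings}

In Theorem \ref{counter}, universality already fails for a finite semigroup. Our last result shows that in a finite relational signature it cannot fail in any other way. Embeddings in this subsection need not preserve the identity element.

\begin{theorem}\label{abstract}
Let $\C$ be a \Fr class with the strict AP and the 1PHEP, and let $F$ be its limit. The following are equivalent.
\begin{itemize}
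\item[(a)] $\Self(\aleph_0)$, and hence $\End(A)$ for every $A\in\ol\C$, embeds into $\End(F)$.
\item[(b)] Every countable semigroup embeds into $\End(F)$.
\end{itemize}
If the signature is finite and relational, they are also equivalent to:
\begin{itemize}
\item[(c)] Every finite semigroup embeds into $\End(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Call $Y\in\ol\C$ \emph{injective} if, for all $B\subseteq C$ in $\C$, every homomorphism $B\to Y$ extends to $C$. The limit $F$ is injective, being homomorphism-homogeneous. Retracts of injective structures, and unions of countable chains of them, are injective.

Conversely, every injective $Y$ is isomorphic to a retract of $F$. This is a special case of a theorem of Kubi\'s \cite{Ku}, which extends one of Dolinka \cite{D-retr}, and here the proof is short. Put $Y_0=Y$, and let $Y_{n+1}$ be the free sum of $Y_n$ with all one-point extensions of its finitely generated substructures. By injectivity and Lemma \ref{sum}(a), any homomorphism $Y_n\to Y$ extends to $Y_{n+1}$. Starting from the identity, we obtain a retraction $\rho$ of $\bigcup_nY_n\cong F$ onto $Y$. The map $\varphi\mapsto\varphi\rho$ then embeds $\End(Y)$ into $\End(F)$. So for (a) it suffices to find an injective $Y$ on which $\Self(\aleph_0)$ acts faithfully by endomorphisms.

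Put $[m]=\{0,\dots,m-1\}$. Suppose that $H$ is a functor from the category of the sets $[m]$, $m\geq1$, with all maps between them, to $\ol\C$, such that
\begin{itemize}
\item[($*$)] every $H[m]$ is injective, and the two maps $[1]\to[2]$ have different images under $H$.
\end{itemize}
The inclusions $[m]\subseteq[m+1]$ have left inverses, so $H$ sends them to embeddings. We regard these as inclusions and put $Y=\bigcup_mH[m]$, an injective structure. For $f\in\Self(\aleph_0)$ and $z\in H[m]$, choose $m'$ with $f([m])\subseteq[m']$ and set
$$
f\cdot z=H\bigl(f|_{[m]}:[m]\to[m']\bigr)(z).
$$
By functoriality, this does not depend on $m$ or $m'$ and defines an action by endomorphisms. Choose $y\in H[1]$ witnessing the second part of ($*$), and let $y_k$ be the image of $y$ under the constant map with value $k$. Then $f\cdot y_k=y_{f(k)}$ and $y_0\neq y_1$. It follows that all the $y_k$ are distinct, so the action is faithful. It remains to construct $H$.

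Assume (b), and regard the countable semigroup of eventually constant self-maps of $\omega$ as a subsemigroup of $\End(F)$. It contains the idempotents $\varepsilon_m:k\mapsto\min(k,m-1)$. Let $H[m]=\varepsilon_m(F)$, a retract of $F$. For $f:[m]\to[m']$, let $H(f)$ be the restriction to $H[m]$ of the endomorphism $f\varepsilon_m$. The identities $\varepsilon_{m'}(f\varepsilon_m)=f\varepsilon_m$ and $(g\varepsilon_{m'})(f\varepsilon_m)=gf\varepsilon_m$ show that $H$ is a functor. The constant maps with values $0$ and $1$ are distinct endomorphisms of $F$, and both are unchanged by right multiplication by $\varepsilon_1$. So they differ on $H[1]$, and ($*$) holds.

Now assume (c), with a finite relational signature. For each $n\geq2$, the same construction applied to the self-maps of $[n]$ gives a functor satisfying ($*$) on the sets $[1],\dots,[n]$. In a finite relational signature, both injectivity and the condition that all finite substructures lie in $\C$ are expressed by sets of first-order sentences. Hence the requirements on $H$ form a countable many-sorted theory, with a sort for each $m$ and a function symbol for each map $[m]\to[m']$. Every finite part of this theory has a model. By compactness and the L\"owenheim--Skolem theorem it has a countable model, which is the required functor.
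\end{proof}

We close with two questions. The first arises because our counterexample uses a relation of arity six.

\begin{problem}
Suppose that $\C$ has the strict AP and the 1PHEP, that its signature is finite, relational and at most binary, and that $F$ is infinite. Must $\End(F)$ embed $\Self(\aleph_0)$?
\end{problem}

The second concerns classes without pushouts. The proof of Theorem \ref{main} shows that the coherent 1PHEP is necessary for a \Kat functor in every \Fr class, while Example \ref{noAP} shows that it is not always sufficient.

\begin{problem}
Is there a natural weakening of the strict AP which, together with the coherent 1PHEP, characterizes the \Fr classes that have a \Kat functor for homomorphisms?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BM} D. Bilge and J. Melleray, Elements of finite order in automorphism groups of homogeneous structures, \emph{Contrib. Discrete Math.} \textbf{8} (2013), no.~2, 88--119.

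\bibitem{BDD} A. Bonato, D. Deli\'c and I. Dolinka, All countable monoids embed into the monoid of the infinite random graph, \emph{Discrete Math.} \textbf{310} (2010), 373--375.

\bibitem{CN} P. J. Cameron and J. Ne\v set\v ril, Homomorphism-homogeneous relational structures, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 91--103.

\bibitem{D-poset} I. Dolinka, The endomorphism monoid of the random poset contains all countable semigroups, \emph{Algebra Universalis} \textbf{56} (2007), 469--474.

\bibitem{D-retr} I. Dolinka, A characterization of retracts in certain \Fr limits, \emph{Math. Log. Q.} \textbf{58} (2012), 46--54.

\bibitem{D-Berg} I. Dolinka, The Bergman property for endomorphism monoids of some \Fr limits, arXiv:1009.2106.

\bibitem{DM} I. Dolinka and D. Ma\v sulovi\'c, A universality result for endomorphism monoids of some ultrahomogeneous structures, arXiv:1009.2892.

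\bibitem{Gr} J. Greb\'{\i}k, An example of a \Fr class without a \Kat functor, arXiv:1604.00358.

\bibitem{H} W. Hodges, \emph{A Shorter Model Theory}, Cambridge University Press, 1997.

\bibitem{Ku} W. Kubi\'s, Injective objects and retracts of \Fr limits, arXiv:1107.4620.

\bibitem{KM} W. Kubi\'s and D. Ma\v sulovi\'c, \Kat functors, \emph{Appl. Categ. Structures} \textbf{25} (2017), 569--602; arXiv:1412.1850.

\bibitem{KS} W. Kubi\'s and S. Shelah, Homogeneous structures with non-universal automorphism groups, arXiv:1811.09650.

\bibitem{KSW} A. Kwiatkowska, R. Sullivan and J. Winkel, Group-extensive embeddings into \Fr structures and stationary weak independence relations, arXiv:2508.06370.

\bibitem{Mu} I. M\"uller, \Fr structures with universal automorphism groups, arXiv:1501.04613.

\bibitem{SW} R. Sullivan and J. Winkel, An unusual example of a universal automorphism group, arXiv:2604.20501.

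\end{thebibliography}

\end{document}
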